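# Layer separation without boundary regularity: a short proof of the Vasseur–Yang bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasseur and Yang proved that, as the viscosity vanishes, the squared $L^2$ distance between a Leray–Hopf solution and a regular Euler solution is at most $CA^3T|\partial\Omega|$ times a Grönwall factor. Here $A$ is the maximal speed of the Euler flow on the boundary. We prove this by inserting one explicit test field into the weak formulation and applying Poincaré's inequality in a thin layer. The proof works in every smooth bounded domain, so their triangulation assumption is unnecessary. We also recover their finite-viscosity estimate.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Gamma$, outer normal $n$, and boundary area $S=|\Gamma|$. Put $d(x)=\operatorname{dist}(x,\Gamma)$ and $U_r=\{x\in\Omega:d(x)<r\}$. Fix a *width* of $\Omega$, meaning a number $\bar\delta>0$ such that

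- the map $(y,z)\mapsto y-zn(y)$ is a diffeomorphism of $\Gamma\times(0,\bar\delta)$ onto $U_{\bar\delta}$;
- the principal curvatures of $\Gamma$ are at most $1/\bar\delta$ in absolute value.

Every smooth bounded domain has a width. The letter $C$ denotes absolute constants, and $C_\Omega$ denotes constants depending only on $\Omega$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\Gamma$, and $\mathbb P$ the orthogonal projection onto $H$. Let $V$ be the space of divergence-free fields in $H^1_0$.

A *Leray–Hopf solution* with viscosity $\nu>0$ and force $f\in L^1(0,T;L^2)$ is a distributional solution $u\in C_w([0,T];H)\cap L^2(0,T;V)$ of
$$\partial_tu+u\cdot\nabla u+\nabla P=\nu\Delta u+f$$
such that, for every $t\in[0,T]$,
$$\tfrac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\tfrac12\|u(0)\|^2+\int_0^t(f,u).\tag{1}$$

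An *Euler solution* with force $\bar f\in L^1(0,T;L^2)$ is an $H$-valued field $\bar u$ such that $\bar u$ and $\nabla\bar u$ are bounded on $(0,T)\times\Omega$ and
$$\partial_t\bar u=\mathbb P(\bar f-\bar u\cdot\nabla\bar u).\tag{2}$$
In particular, $\bar u\in W^{1,1}(0,T;H)$. This class contains the $L^\infty(0,T;C^1)$ solutions considered in [VY24]. We write $D\bar u$ for the symmetric part of $\nabla\bar u$, measured in the operator norm.

### Results

**Theorem 1.** *Let $\bar u$ be an Euler solution and $A=\|\bar u\|_{L^\infty((0,T)\times\Gamma)}$. Let $u^\nu$ be Leray–Hopf solutions with $u^\nu(0)\to\bar u(0)$ in $L^2$ and $f^\nu\to\bar f$ in $L^1(0,T;L^2)$ as $\nu\to0$. Then*
$$\limsup_{\nu\to0}\Big(\sup_{t\le T}\|u^\nu(t)-\bar u(t)\|^2+\nu\int_0^T\|\nabla u^\nu\|^2\Big)\le CA^3TS\,\exp\Big(2\int_0^T\|D\bar u\|_{L^\infty}\Big).$$

**Theorem 2.** *Let $u$ be a Leray–Hopf solution, and let $\bar u$ be an Euler solution whose trace $g$ on $[0,T]\times\Gamma$ is Lipschitz. Let $A,L>0$ satisfy*
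$$|g|\le A,\qquad|\nabla_\Gamma g|\le A/L,\qquad|\partial_tg|\le A^2/L.\tag{3}$$

*(a) For all $t\in[0,T]$,*
$$\begin{aligned}\|u(t)-\bar u(t)\|^2+\frac\nu2\int_0^t\|\nabla u\|^2\le{}&\Big(\|u(0)-\bar u(0)\|^2+\int_0^T\big(\|f-\bar f\|+\nu\|\nabla\bar u\|^2\big)+R\Big)\\&\times\exp\int_0^T\big(2\|D\bar u\|_{L^\infty}+\|f-\bar f\|\big),\end{aligned}\tag{4}$$
*where*
$$R=C\Big(\frac{\nu A^2TS}{\ell}+A^2S\sqrt{\nu T}+A\int_0^T\!\!\int_{U_\ell}|f|\Big),\qquad\ell=\min\Big\{\frac\nu A,\,L,\,\bar\delta\Big\}.\tag{5}$$

*(b) Suppose also that $u(0)\in H^1$ and $f\in L^{4/3}((0,T)\times\Omega)$. Put $E=\sup_t\|u(t)\|^2$. Then (4) also holds with*
$$\begin{aligned}R={}&CA^3TS+\nu^{1/3}\|f\|_{L^{4/3}}^{4/3}+2\nu^{4/3}\|u(0)\|_{H^1}^{2/3}\\&+2\Big(4\log_+\frac{4AL}\nu+\frac{\nu T}{\bar\delta^2}+\frac{C_\Omega(1+\nu^2)ET}{AL^4}\Big)A\nu S.\end{aligned}\tag{6}$$

Theorem 1 contains Theorem 1 and Corollary 1 of Vasseur and Yang [VY24]. Theorem 2(b) contains their Theorem 2, for two reasons.

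- Their definitions of $A$ and $L$ imply (3).
- The number $\bar\delta$ in their Assumption 1 is a width. That assumption includes our first condition. It also requires, for every $r<\bar\delta$, a triangulation of $\Gamma$ whose charts, rescaled by $1/r$, are isometric at the centre and have second derivatives at most $1/9$. This bounds the curvatures by $1/r$.

### Previous work

The bound was proved for shear flows in a channel in [VY23], and for general Euler flows in [VY24]. The method was adapted to outflow boundaries in [YMMV]. To my knowledge, [VY24] is the only previous proof of the general statement.

That proof controls the friction at the wall through a weak $L^{3/2}$ estimate for local averages of the boundary vorticity. It uses uniform curved triangulations, local and global regularity theory for the Stokes system, a Calderón–Zygmund decomposition, a partial regularity argument, and the parabolic maximal function.

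The ideas used here are classical.

- Divergence-free boundary correctors go back to Hopf [Ho]. Kato [Ka] used one of thickness $O(\nu)$ to prove his conditional criterion for the inviscid limit.
- Choosing the thickness so that dissipation absorbs the nonlinear term is the background method of Doering and Constantin [DC]; see also Wang [Wa]. It gives viscosity-independent bounds on the mean dissipation of boundary-driven flows. The same absorption occurs in work on Kato's criterion, for example [MP].
- Correctors of thickness $\sqrt{\nu t}$ appear in [CEIV].
- Smoothing at the scale of the distance to the boundary is the idea behind Whitney's extension theorem [St, Ch. VI].

### What is new

We show that a corrector argument proves the Vasseur–Yang bound, at their stated regularity and with an absolute constant. **The proofs of Theorems 1 and 2(a), in Sections 2–5, use none of the tools of [VY24] listed above.**

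The friction work can be computed from any divergence-free extension of $g$. An extension of thickness $\delta$ costs about $A\delta\|\nabla u\|^2+\nu A^2S/\delta$ per unit time. For $\delta=c\nu/A$, the first term is absorbed and the second is a constant multiple of $A^3S$. Our extension loses no derivative of $g$, and its thickness shrinks to zero at both ends of the time interval.

The argument also removes the triangulation assumption, which [VY24] conjectured to hold in all smooth domains. Theorem 2(a) needs neither $u(0)\in H^1$ nor $f\in L^{4/3}$, and it has no logarithm.

Section 6 matches the exact remainder (6). At Reynolds number $AL/\nu\ge1$ this takes only Young's inequality. For $AL/\nu<1$, which plays no role in the inviscid limit, we quote one classical linear estimate. The boundary vorticity estimate of [VY24, Theorem 3] is neither used nor reproved.

## 2. Reduction to the friction work

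Fix $t\in(0,T]$. For $v\in W^{1,1}(0,t;H)$ with $v$ and $\nabla v$ bounded, define
$$W_t(v)=\int_0^t\Big[(u,\partial_sv)+(u\cdot\nabla v,u)-\nu(\nabla u,\nabla v)+(f,v)\Big]ds-(u,v)\Big|_0^t.\tag{7}$$

The weak formulation of the Navier–Stokes equations says that $W_t(v)=0$ if $v=0$ on $\Gamma$. Indeed, $\partial_su\in L^1(0,T;V')$ gives this for $v\in C^1([0,t];V)$. The general case follows by mollifying $v$ in time, since $u\otimes u\in L^{4/3}(0,T;L^2)$. By linearity, **$W_t(v)$ depends only on the boundary values of $v$.**

**Lemma 3.** *Suppose that $R\ge0$ and that, for every $t\in(0,T]$,*
$$2|W_t(\bar u)|\le\frac\nu2\int_0^t\|\nabla u\|^2+R.\tag{8}$$
*Then (4) holds with this $R$.*

*Proof.* This is the usual relative energy computation. Let $w=u-\bar u$, so that $\frac12\|w\|^2=\frac12\|u\|^2+\frac12\|\bar u\|^2-(u,\bar u)$. Use (1) for the first term, the identity $\frac12\|\bar u\|^2\big|_0^t=\int_0^t(\bar u,\partial_s\bar u)$ for the second, and (7) for the third. This gives
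$$\tfrac12\|w\|^2\Big|_0^t+\nu\int_0^t\|\nabla u\|^2\le\int_0^t\Big[(f-\partial_s\bar u,w)-(u\cdot\nabla\bar u,u)+\nu(\nabla u,\nabla\bar u)\Big]+W_t(\bar u).$$

By (2) and $(u\cdot\nabla\bar u,\bar u)=0$, the first two terms in the bracket add up to $(f-\bar f,w)-(D\bar u\,w,w)$. Twice the bracket is therefore at most
$$\|f-\bar f\|\,(1+\|w\|^2)+2\|D\bar u\|_{L^\infty}\|w\|^2+\nu\|\nabla u\|^2+\nu\|\nabla\bar u\|^2.$$

Let $Y(t)$ be the left side of (4). Using (8), we obtain
$$Y(t)\le\|w(0)\|^2+\int_0^T\big(\|f-\bar f\|+\nu\|\nabla\bar u\|^2\big)+R+\int_0^t\big(2\|D\bar u\|_{L^\infty}+\|f-\bar f\|\big)Y.$$
Grönwall's inequality gives (4). ∎

## 3. The test field

Let $\pi:U_{\bar\delta}\to\Gamma$ be the nearest-point projection, so that $\nabla d=-n\circ\pi$. On $U_{\bar\delta/2}$ the curvature bound gives $|\nabla\pi|\le C$ and $|\nabla^2d|\le C/\bar\delta$.

The Jacobian of the coordinates $y-zn(y)$ is $(1-z\kappa_1)(1-z\kappa_2)$, where $\kappa_1,\kappa_2$ are the principal curvatures. It is at most $4$ for $z<\bar\delta$ and at least $1/4$ for $z<\bar\delta/2$. Integration along normals therefore gives
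$$|U_r|\le4rS\quad(r\le\bar\delta),\qquad\|v\|_{L^2(U_r)}\le Cr\|\nabla v\|\quad(v\in H^1_0,\ r\le\bar\delta/2).\tag{9}$$

**Lemma 4.** *Let $0<\delta<\bar\delta/4$. Every Lipschitz tangent field $g$ on $\Gamma$ has a Lipschitz divergence-free extension $\Phi_\delta g$ to $\Omega$ that is linear in $g$, vanishes in $\Omega\setminus U_\delta$, and satisfies*
$$|\Phi_\delta g|+\delta\,|\partial_\delta\Phi_\delta g|\le Ca,\qquad|\nabla\Phi_\delta g|\le Cb,$$
*where $a=\|g\|_{L^\infty}$ and $b=a/\delta+\|\nabla_\Gamma g\|_{L^\infty}$.*

*Proof.* Put $m=(n\times g)\circ\pi$. On $U_{\bar\delta/2}$ we have $|m|\le a$ and $|\nabla m|\le Cb$. Fix a smooth function $\rho$ with integral $1$ and compact support in the open unit ball. For $x\in U_{\bar\delta/4}$, set
$$M(x)=\int K(x,y)\,m(y)\,dy,\qquad K(x,y)=d(x)^{-3}\rho\Big(\frac{y-x}{d(x)}\Big).$$

The integral is over the ball $B(x,d(x))\subset U_{\bar\delta/2}$. On this ball, $|m(y)-m(x)|\le C\min\{a,b\,d(x)\}$. Moreover, $\int K\,dy=1$, and $|\nabla_x^jK|\le Cd(x)^{-3-j}$ for $j=0,1,2$, because $|\nabla d|=1$ and $|\nabla^2d|\le C/d$. Differentiating under the integral and then subtracting the constant $m(x)$ from $m(y)$, we get
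$$|M-m|+d\,|\nabla M|+d^2|\nabla^2M|\le C\min\{a,b\,d\}.\tag{10}$$

Let $h(z)=z(1-z/\delta)_+^3$. This $C^2$ function satisfies $h'(0)=1$ and
$$|h|+\delta|\partial_\delta h|\le Cz,\qquad|h'|+\delta|h''|+\delta|\partial_\delta h'|\le C.$$
Define
$$\Phi_\delta g=\operatorname{curl}\big(h(d)M\big)=h'(d)\,\nabla d\times M+h(d)\operatorname{curl}M,$$
extended by zero to the rest of $\Omega$. This field is divergence-free and linear in $g$. Since $M$ does not depend on $\delta$, (10) gives
$$|\Phi_\delta g|+\delta|\partial_\delta\Phi_\delta g|\le C\big(|M|+d|\nabla M|\big)\le Ca,$$
$$|\nabla\Phi_\delta g|\le C\big(|M|/\delta+|\nabla M|+d|\nabla^2M|\big)\le Cb.$$

Finally, (10) shows that $\Phi_\delta g-\nabla d\times m\to0$ as $d\to0$. The boundary value of $\Phi_\delta g$ is therefore $-n\times(n\times g)=g$. ∎

## 4. Proof of Theorem 2(a)

We verify (8). Fix $t\in(0,T]$ and $\eta>0$. For an absolute constant $c\in(0,\frac14)$ to be chosen below, put
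$$\delta(s)=\min\Big\{c\ell,\ \sqrt{\nu(s+\eta)},\ \sqrt{\nu(t-s+\eta)}\Big\},\qquad\phi(s)=\Phi_{\delta(s)}g(s),\qquad0\le s\le t.$$
The function $\delta$ is positive and Lipschitz, and
$$A\delta\le c\nu,\qquad\delta\le L,\qquad\delta|\delta'|\le\nu,\qquad\int_0^t\frac{ds}\delta\le\frac T{c\ell}+4\sqrt{\frac T\nu}.\tag{11}$$

Apply Lemma 4 to $g(s)$ and to the differences $g(s')-g(s)$. By (3) and (11), the field $\phi$ is Lipschitz in space and time, with
$$|\phi|\le CA,\qquad|\nabla\phi|\le\frac{CA}\delta,\qquad|\partial_s\phi|\le C\Big(\frac{A^2}L+\frac{A|\delta'|}\delta\Big)\le\frac{CA\nu}{\delta^2}.$$
All three quantities vanish where $d>\delta(s)$. Since $\phi=\bar u$ on $\Gamma$, we have $W_t(\bar u)=W_t(\phi)$.

We estimate the terms of $W_t(\phi)$ by (9) and the Cauchy–Schwarz inequality:
$$|(u\cdot\nabla\phi,u)|\le\frac{CA}\delta\int_{U_\delta}|u|^2\le CA\delta\|\nabla u\|^2\le Cc\,\nu\|\nabla u\|^2,$$
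$$\begin{aligned}|(u,\partial_s\phi)|+\nu|(\nabla u,\nabla\phi)|&\le\frac{CA\nu}\delta\int_{U_\delta}\Big(\frac{|u|}\delta+|\nabla u|\Big)\\&\le CA\nu\sqrt{\frac S\delta}\,\|\nabla u\|\le\frac\nu8\|\nabla u\|^2+\frac{C\nu A^2S}\delta,\end{aligned}$$
$$|(f,\phi)|\le CA\int_{U_\ell}|f|.$$
At $s=0$ and $s=t$ we have $\delta\le\sqrt{\nu\eta}$, and so $|(u,\phi)|\le CA\|u\|\,S^{1/2}(\nu\eta)^{1/4}$.

None of these constants depends on $c$. Choose $c$ so that $Cc\le\frac18$ in the first estimate. Integrate in time, use (11), and let $\eta\to0$. The endpoint terms disappear, leaving
$$|W_t(\bar u)|\le\frac\nu4\int_0^t\|\nabla u\|^2+C\Big(\frac{\nu A^2TS}\ell+A^2S\sqrt{\nu T}+A\int_0^T\!\!\int_{U_\ell}|f|\Big).$$
This is (8) with $R$ as in (5). Lemma 3 completes the proof. ∎

## 5. Proof of Theorem 1

The trace of $\bar u$ need not be Lipschitz in time, so we first average it. Extend $\bar u$ by $\bar u(T+s)=\bar u(T-s)$. For $0<\varepsilon<T$, put
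$$\bar u_\varepsilon(t)=\frac1\varepsilon\int_t^{t+\varepsilon}\bar u(s)\,ds,\qquad\bar f_\varepsilon=\bar f+\partial_t(\bar u_\varepsilon-\bar u)+\bar u_\varepsilon\cdot\nabla\bar u_\varepsilon-\bar u\cdot\nabla\bar u.$$
Then $\bar u_\varepsilon$ is an Euler solution with force $\bar f_\varepsilon$. It is Lipschitz in space and time, and $|\bar u_\varepsilon|\le A$ on $\Gamma$. Hence it satisfies (3) with $A+\varepsilon$ in place of $A$ and with some $L>0$ independent of $\nu$.

As $\varepsilon\to0$, we have $\bar u_\varepsilon\to\bar u$ in $W^{1,1}(0,T;H)$, and hence in $C([0,T];H)$. Also, $\bar u_\varepsilon$ and $\nabla\bar u_\varepsilon$ are uniformly bounded and converge in $L^2((0,T)\times\Omega)$. It follows that $\bar f_\varepsilon\to\bar f$ in $L^1(0,T;L^2)$. By Fubini's theorem,
$$\int_0^T\|D\bar u_\varepsilon\|_{L^\infty}\le\int_0^{T+\varepsilon}\|D\bar u\|_{L^\infty}.$$

Fix $\varepsilon$ and apply Theorem 2(a) to $u^\nu$ and $\bar u_\varepsilon$. For small $\nu$ we have $\ell=\nu/(A+\varepsilon)$, and
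$$\int_0^T\!\!\int_{U_\ell}|f^\nu|\le2\sqrt{\ell S}\int_0^T\|f^\nu\|\longrightarrow0\qquad(\nu\to0).$$
Thus $R\to C(A+\varepsilon)^3TS$, and (4) gives
$$\limsup_{\nu\to0}\Big(\sup_{t\le T}\|u^\nu-\bar u_\varepsilon\|^2+\nu\int_0^T\|\nabla u^\nu\|^2\Big)\le\big(CA^3TS+o(1)\big)\exp\Big(2\int_0^T\|D\bar u\|_{L^\infty}+o(1)\Big),$$
where $o(1)\to0$ as $\varepsilon\to0$. Since $\sup_t\|\bar u_\varepsilon-\bar u\|\to0$, letting $\varepsilon\to0$ proves Theorem 1. ∎

## 6. The exact remainder: proof of Theorem 2(b)

Write $F=\nu^{1/3}\|f\|_{L^{4/3}}^{4/3}$.

### The case $AL\ge\nu$

Here $1/\ell\le A/\nu+1/\bar\delta$. Young's inequality gives, with an absolute constant $C'$,
$$\frac{C\nu A^2}{\bar\delta}\le C'A^3+\frac{A\nu^2}{\bar\delta^2},\qquad CA^2\sqrt{\nu T}\le C'A^3T+A\nu,\qquad CA|f|\le\frac{C'A^4}\nu+\nu^{1/3}|f|^{4/3}.$$
Since $|U_\ell|\le4\nu S/A$, the quantity (5) is at most
$$CA^3TS+F+\Big(1+\frac{\nu T}{\bar\delta^2}\Big)A\nu S.$$
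This is at most (6), because $8\log4>1$.

### The case $AL<\nu$

In this range a global linear estimate suffices, as in [VY24, Proposition 1]. We use the following classical theorem [So, Theorem 1.1], rescaled to viscosity $\nu$. See [GS] for the uniformity of the constant in time.

> Let $X=L^{4/3}(0,t;L^{6/5}(\Omega))$, $G\in X$ and $v_0\in H\cap H^1$. The Stokes problem $\partial_sv-\nu\Delta v+\nabla q=G$, $\operatorname{div}v=0$, $v|_\Gamma=0$, $v(0)=v_0$ has a solution with $\partial_sv,\nabla q\in X$ and
> $$\nu\|v\|_{L^{4/3}(0,t;W^{2,6/5})}\le C_\Omega\Big(\|G\|_X+\nu^{1/4}\|v_0\|_{B^{1/2}_{6/5,4/3}}\Big).$$

By interpolation, the Besov norm is at most $C_\Omega\|v_0\|^{1/2}\|v_0\|_{H^1}^{1/2}$. Take $v_0=u(0)$ and $G=f-u\cdot\nabla u$. This $G$ lies in $X$, since $\|u\cdot\nabla u\|_{L^{6/5}}\le C\|u\|^{1/2}\|\nabla u\|^{3/2}$. Testing the equation for $u-v$ against the Stokes eigenfunctions shows that $v=u$. Setting
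$$J=\nu\int_0^t\|\nabla u\|^2+\nu^{4/3}\|u(0)\|_{H^1}^{2/3},$$
we obtain
$$\nu\|u\|_{L^{4/3}(0,t;W^{2,6/5})}\le C_\Omega\big(\nu^{-1/4}F^{3/4}+\nu^{-3/4}E^{1/4}J^{3/4}\big).\tag{12}$$
This regularity allows integration by parts in (7), which gives $W_t(\bar u)=-\nu\int_0^t\int_\Gamma\partial_nu\cdot g$.

For every $\theta>0$, we have
$$\|\partial_nu\|_{L^1(\Gamma)}\le C_\Omega\big(\min\{\theta,1\}\|u\|_{W^{2,6/5}}+\theta^{-10}\|u\|\big).\tag{13}$$
For $\theta\ge1$ this is the trace inequality. For $\theta<1$, apply the one-dimensional inequality $|\psi'(0)|\le C\int_0^r(|\psi''|+r^{-2}|\psi|)$ along normals, with $r=r_0\theta^6$ and $r_0=r_0(\Omega)$ small. Hölder's inequality gives the bound $C_\Omega(r^{1/6}\|u\|_{W^{2,6/5}}+r^{-3/2}\|u\|)$, which implies (13).

Combining (12), (13), Hölder's inequality in time and Young's inequality, we find
$$\begin{aligned}2|W_t(\bar u)|&\le C_\Omega A\Big(\theta\,(T/\nu)^{1/4}F^{3/4}+(ET/\nu^3)^{1/4}J^{3/4}+\nu T\theta^{-10}E^{1/2}\Big)\\&\le F+\frac J2+A^3TS+C_\Omega TS\Big(\frac{\theta^4A^4}\nu+\frac{A^4E}{\nu^3}+\frac{\nu^2E}{A\theta^{20}}\Big).\end{aligned}$$
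Choose $\theta^4=\nu/(C_\Omega A)$, with $C_\Omega$ the constant in the last line. Then
$$2|W_t(\bar u)|\le F+\frac J2+2A^3TS+C_\Omega\frac{A^4ETS}{\nu^3}.$$
Since $A^4/\nu^3\le\nu/L^4$, this implies (8) with $R$ as in (6). Lemma 3 completes the proof. ∎

## References

[CEIV] P. Constantin, T. Elgindi, M. Ignatova, V. Vicol, *Remarks on the inviscid limit for the Navier–Stokes equations for uniformly bounded velocity fields*, SIAM J. Math. Anal. 49 (2017), 1932–1946.

[DC] C. R. Doering, P. Constantin, *Variational bounds on energy dissipation in incompressible flows: shear flow*, Phys. Rev. E 49 (1994), 4087–4099.

[GS] Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991), 72–94.

[Ho] E. Hopf, *Ein allgemeiner Endlichkeitssatz der Hydrodynamik*, Math. Ann. 117 (1941), 764–775.

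[Ka] T. Kato, *Remarks on zero viscosity limit for nonstationary Navier–Stokes flows with boundary*, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85–98.

[MP] Y. Maekawa, M. Paddick, *On convergence criteria for incompressible Navier–Stokes equations with Navier boundary conditions and physical slip rates*, arXiv:1701.08003.

[So] V. A. Solonnikov, *Estimates of solutions of the Stokes equations in S. L. Sobolev spaces with a mixed norm*, Zap. Nauchn. Sem. POMI 288 (2002), 204–231; J. Math. Sci. 123 (2004), 4637–4653.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[VY23] A. F. Vasseur, J. Yang, *Boundary vorticity estimates for Navier–Stokes and application to the inviscid limit*, SIAM J. Math. Anal. 55 (2023), 3081–3107.

[VY24] A. F. Vasseur, J. Yang, *Layer separation of the 3D incompressible Navier–Stokes equation in a bounded domain*, Comm. Partial Differential Equations 49 (2024); arXiv:2303.05236. Numbering follows the arXiv version.

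[Wa] X. Wang, *Time averaged energy dissipation rate for shear driven flows in $\mathbb R^n$*, Physica D 99 (1997), 555–563.

[YMMV] J. Yang, V. R. Martinez, A. L. Mazzucato, A. F. Vasseur, *Energy dissipation near the outflow boundary in the vanishing viscosity limit*, arXiv:2410.13127.
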